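\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\def\qed{\hfill ~\vrule height6pt width6pt depth0pt\par\vspace{3mm}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fT}{\mathfrak T}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Ha}{\mathrm H}
\newcommand{\HH}{\mathrm{HH}}
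\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\DER}{\mathrm{DER}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title{Universality of deformation complexes for Lie $n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which dg Lie algebras are deformation complexes of Lie $n$-algebras, for $1\le n\le\infty$. Over a field algebraic over $\Q$, they are exactly those without cohomology below degree $-n$. This fails over every other field of characteristic zero. In particular, every deformation functor controlled by a dg Lie algebra over $\Q$ is the deformation functor of an ordinary Lie algebra. Over any field of characteristic zero, we prove that every Lie $(n+1)$-algebra is quasi-isomorphic to the derivation algebra of a Lie $n$-algebra, and that finite-dimensional solvable Lie algebras satisfy Murphy's law.
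\end{abstract}
\tableofcontents

\section{Introduction}

Every Lie algebra $\g$ carries a canonical crossed module $\ad:\g\to\Der(\g)$. Its four term exact sequence
$$0\longrightarrow \mathrm Z(\g)\longrightarrow\g\longrightarrow\Der(\g)\longrightarrow\Out(\g)\longrightarrow0$$
defines a class in $\Ha^3(\Out(\g),\mathrm Z(\g))$. By the theory of Lie algebra kernels (\cite{Hochschild}), any third cohomology class of any Lie algebra is a pullback of a class of this kind. The two ends of the sequence are the groups $\Ha^0(\g,\g)$ and $\Ha^1(\g,\g)$. By the work of Gerstenhaber and of Nijenhuis and Richardson (\cite{Gerstenhaber,NR}), the next two groups contain the infinitesimal deformations of $\g$ and their obstructions. The whole complex
$$\Def(\g)=C^*(\g,\g)[1]$$
is a dg Lie algebra, called the deformation complex of $\g$.

This theory has been extended to the Lie $2$-algebras of \cite{BC}. Their derivations form a Lie $3$-algebra $\DER(\g)$ (\cite{CSZ}), and their deformations were described in \cite{LSZ}. Lang and Liu (\cite{LL}) introduced crossed modules of Lie $2$-algebras and put a Lie $3$-algebra structure on the mapping cone of each of them. They showed that $\DER(\g)$ is the cone of a canonical crossed module and that $\Ha^1(\g,\g)$ is a Lie algebra. Derivations, deformations and obstructions are again parts of the dg Lie algebra $\Def(\g)$, which is defined for any Lie $n$-algebra. One is led to the inverse problem. Which Lie $3$-algebras come from canonical crossed modules? More generally, dg Lie algebras describe all formal deformation problems in characteristic zero (\cite{Pridham,Lurie}). Which of them are of the form $\Def(\g)$?

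Our main result (Theorem \ref{thm:main}) says that degree is the only restriction:
\begin{quote}
{\it Over a field algebraic over $\Q$, a dg Lie algebra $\h$ is quasi-isomorphic to $\Def(\g)$ for some Lie $n$-algebra $\g$ if and only if $\Ha^i(\h)=0$ for all $i<-n$. Over any field of characteristic zero, every Lie $(n+1)$-algebra is quasi-isomorphic to $\DER(\g)$ for some Lie $n$-algebra $\g$.}
\end{quote}
Here $1\le n\le\infty$, and $n=1$ is the case of ordinary Lie algebras. So the center, the outer derivations, the deformations, the obstructions and all higher cohomology groups of a Lie algebra can be prescribed at the same time, together with all their brackets and higher brackets. The hypothesis on the field in the first assertion is necessary (Proposition \ref{pro:field}).

It follows that the cone of any crossed module of Lie $2$-algebras is equivalent to the cone of a canonical one (Corollary \ref{cor:crossed}). It also follows that every complete Noetherian local $\Q$-algebra with residue field $\Q$ is the universal deformation ring of a Lie algebra (Corollary \ref{cor:def}). The algebras that we construct are infinite-dimensional. This cannot be avoided, since the deformation complex of a finite-dimensional Lie algebra has Euler characteristic zero. However, the first stage of the construction has a finite-dimensional version, which produces every singularity of finite type over $\Q$ up to a smooth factor (Theorem \ref{thm:finite}).

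The closest earlier results that we know realize one part of such a structure at a time. Mn\"ev and Vakil (\cite{Mnev,Vakil}) realize singularities of moduli spaces up to smooth factors. Dorobisz, and Eardley and Manoharmayum (\cite{Dorobisz,EM}), realize deformation rings by representations of profinite groups. Costoya and Viruel (\cite{CV}) realize finite groups as groups of self-equivalences of Sullivan algebras. For simply connected rational homotopy types, the inverse problems for moduli and for derivations go back to Schlessinger and Stasheff; see \cite{SS,LS,BLZ}. Our algebras are not nilpotent, and we make no claim about that setting.

The proof uses several known ideas. These are the acyclic amalgams of Kan and Thurston (\cite{KT,BDH}), the homology of matrix Lie algebras (\cite{LQ,Goodwillie}), the functorial description of Mac Lane cohomology (\cite{JP}), and the use of posets and subdivision in Hochschild cohomology by Gerstenhaber and Schack (\cite{GS1,GS2}). The central new step is Proposition \ref{pro:kill}. It removes all unwanted cohomology classes at once by one semidirect product. The product brings new unwanted classes with it, but they disappear after an infinite iteration.

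Section \ref{sec:background} collects the notation and reduces the problem to the vanishing of one cohomology group in each degree. In Section \ref{sec:acyclic}, we construct acyclic Lie algebras and prove a Kan-Thurston theorem for arbitrary dg Lie algebras. In Section \ref{sec:rigid}, we realize dg algebras as derived endomorphism algebras of modules over rigid Lie algebras. Section \ref{sec:main} contains the realization theorem and its consequences.

\section{Background on Lie $n$-algebras}\label{sec:background}

\subsection{Basic notions}

Throughout, $k$ is a field of characteristic zero. We call it {\bf algebraic} if it is algebraic over $\Q$. Vector spaces may have any dimension. Complexes are $\mathbb Z$-graded with differential of degree $+1$, and $\Ha^i(V)$ is the cohomology of the underlying complex of $V$.

\begin{defi}
For $1\le n\le\infty$, a {\bf Lie $n$-algebra} is an $L_\infty$-algebra concentrated in the degrees $i$ with $-n<i\le0$. A dg Lie algebra $\g$ is {\bf connective} if $\Ha^i(\g)=0$ for $i>0$, and {\bf non-negative} if $\g^i=0$ for $i<0$.
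\end{defi}

Thus the space denoted by $\g_i$ in \cite{LL} is our $\g^{-i}$. Every $L_\infty$-algebra is quasi-isomorphic to a dg Lie algebra. A dg Lie algebra $\g$ has the dg Lie subalgebra $\tau^{\le0}\g=\g^{<0}\oplus\ker(d|_{\g^0})$. If the cohomology of $\g$ lies in the degrees $-n<i\le0$, then $\g$ is quasi-isomorphic to a dg Lie algebra concentrated in these degrees. Indeed, take $\tau^{\le0}\g$ and, for finite $n$, divide by the ideal $\g^{\le-n}\oplus d\g^{-n}$.

Dg Lie algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections (\cite{Hinich}). Filtered colimits are homotopy colimits. Adjoining free generators whose differentials are given cocycles is a homotopy pushout, as one sees by filtering by the number of new generators. We need one more kind of homotopy pushout.

\begin{lem}\label{lem:amalgam}
If $\fa\to\fb_1$ and $\fa\to\fb_2$ are injective homomorphisms of dg Lie algebras, then the amalgamated product $\fb_1*_\fa\fb_2$ is their homotopy pushout.
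\end{lem}
\pf Put $R=U\fa$ and $\bar B_i=U\fb_i/R$. By the Poincar\'e-Birkhoff-Witt (PBW) theorem, $\bar B_i$ has an exhaustive increasing filtration by left dg $R$-modules with quotients $R\otimes S^p(\fb_i/\fa)$, $p\ge1$. So it is free as a graded module, and $-\otimes_R\bar B_i$ computes the derived tensor product. By the normal form theorem for free products of rings (\cite{Cohn}), the algebra $U(\fb_1*_\fa\fb_2)=U\fb_1*_RU\fb_2$ has a natural exhaustive increasing filtration whose quotients are $R$ and the sums of the alternating products $\bar B_{i_1}\otimes_R\cdots\otimes_R\bar B_{i_p}$.

Hence a quasi-isomorphism between two injective spans induces a quasi-isomorphism between the enveloping algebras of their amalgams. The same holds for the amalgams themselves, which are natural direct summands. Apply this to a cofibrant replacement of the given span.\qed

\subsection{Cohomology}

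For a dg Lie algebra $\g$, let $C_*(\g)=\bigoplus_{p\ge0}S^p(\g[1])$ be the Chevalley-Eilenberg chain complex, and let $\Ha_j(\g,k)$ be its cohomology in degree $-j$. We call $\g$ {\bf acyclic} if $C_*(\g)\to k$ is a quasi-isomorphism. For a dg module $N$, the cohomology $\Ha^*(\g,N)$ is that of
$$C^*(\g,N)=\prod_{p\ge0}\Hom\big(S^p(\g[1]),N\big),$$
graded by total degree. We use the following standard facts. The first comes from the filtration by $p$, and the last from Cartan's formula.
\begin{itemize}
\item[(C1)] $C_*(\g)$ and $C^*(\g,N)$ preserve quasi-isomorphisms in $\g$ and in $N$. If $\g$ is connective and $\Ha^i(N)=0$ for $i<a$, then $\Ha^i(\g,N)=0$ for $i<a$.
\item[(C2)] We have $C_*(\g\times\ft)=C_*(\g)\otimes C_*(\ft)$ and $C^*(\g\times\ft,N)=C^*(\g,C^*(\ft,N))$. If $\g$ is acyclic and acts trivially on $N$, then $N\to C^*(\g,N)$ is a quasi-isomorphism.
\item[(C3)] A closed element of $\g^0$ acts by zero on homology and cohomology. In particular, if it is central and acts on $N$ as the identity, then $\Ha^*(\g,N)=0$.
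\end{itemize}

\subsection{Derivations and deformations}

An $L_\infty$-structure on $\g$ is a coderivation $Q$ of degree $1$ of the coalgebra $S(\g[1])$, with $Q^2=0$ and $Q(1)=0$.

\begin{defi}
The {\bf deformation complex} $\Def(\g)=C^*(\g,\g)[1]$ is the dg Lie algebra of all coderivations of $S(\g[1])$, with differential $[Q,\cdot]$. The {\bf derivation algebra} is $\DER(\g)=\tau^{\le0}\Def(\g)$.
\end{defi}

If $\g$ is a Lie $n$-algebra, then $\Def(\g)$ lies in degrees $\ge-n$, and $\DER(\g)$ is a Lie $(n+1)$-algebra.

\begin{ex}\label{ex:DER}{\rm
For an ordinary Lie algebra, the bracket of $\Def(\g)$ is the Nijenhuis-Richardson bracket, and $\DER(\g)$ is the crossed module $\g\to\Der(\g)$. For a Lie $2$-algebra, $\DER(\g)$ is
$$\g^{-1}\longrightarrow\g^0\oplus\Hom(\g^0,\g^{-1})\longrightarrow\Der_0(\g),$$
where $\Der_0(\g)$ is the space of $1$-cocycles. Up to sign conventions, this is the Lie $3$-algebra of \cite{CSZ}, that is, the cone of the canonical crossed module of \cite{LL}.}
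\end{ex}

We recall why $\Def(\g)$ is a homotopy invariant.

\begin{lem}\label{lem:invariance}
Quasi-isomorphic dg Lie algebras have quasi-isomorphic deformation complexes.
\end{lem}
\pf All dg Lie algebras are fibrant, so it suffices to consider a surjective quasi-isomorphism $f:\g\to\g'$. The pairs of $f$-related coderivations form a dg Lie algebra. As a complex, it is the fibre product of
$$\Def(\g)\stackrel{f_*}{\longrightarrow}C^*(\g,\g')[1]\stackrel{f^*}{\longleftarrow}\Def(\g').$$
Both maps are quasi-isomorphisms by (C1), and $f_*$ is surjective. So both projections of the fibre product are quasi-isomorphisms.\qed

Let $\g$ be a dg ideal of a dg Lie algebra $\z$, with quotient $\h$. The inclusion is a crossed module. Its cone $\z\ltimes\g[1]$ is a dg Lie algebra in which $\g[1]$ is abelian. There are homomorphisms
\begin{equation}\label{eq:zigzag}
\h\stackrel{\simeq}{\longleftarrow}\z\ltimes\g[1]\longrightarrow\Def(\g).
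\end{equation}
The second one sends $z\in\z$ to $\ad_z|_\g$ and, with the usual suspension sign, identifies $\g[1]$ with the cochains without arguments.

\begin{pro}\label{pro:criterion}
If $\g$ is acyclic, the map induced by (\ref{eq:zigzag}) fits into an exact sequence
$$\cdots\longrightarrow\Ha^i(\g,\z)\longrightarrow\Ha^i(\h)\longrightarrow\Ha^i(\Def(\g))\longrightarrow\Ha^{i+1}(\g,\z)\longrightarrow\cdots.$$
\end{pro}
\pf Take the long exact sequence of the sequence of $\g$-modules $0\to\g\to\z\to\h\to0$. By (C2), $\Ha^i(\g,\h)=\Ha^i(\h)$. If $z\in\z$ lifts a cocycle of $\h$, the connecting map sends that cocycle to the coboundary of $z$. Its components are $\pm dz$ and $\pm\ad_z|_\g$. Up to sign, this is the image under (\ref{eq:zigzag}).\qed

So, given $\h$, we look for a surjection $\z\to\h$ whose kernel $\g$ is connective and acyclic and satisfies $\Ha^*(\g,\z)=0$.

\section{Acyclic Lie algebras}\label{sec:acyclic}

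\subsection{Large associative algebras}

Associative algebras are unital, and $A_\Lie$ denotes $A$ with the commutator bracket. An $A$-bimodule is an $A_\Lie$-module by $a\cdot x=ax-xa$. We write $P^{(\N)}$ for a countably infinite direct sum of copies of $P$.

\begin{defi}
An algebra is {\bf large} if it is isomorphic to $\End(P)^{\rm op}$, where $P$ is a nonzero object of a $k$-linear category with countable sums and $P\cong P^{(\N)}$.
\end{defi}

A product of large algebras is large, as one sees in the product category. Every Lie algebra $\fa$ embeds in $A_\Lie$ for a large algebra $A$, since it acts faithfully on the vector space $(U\fa)^{(\N)}$.

We recall the theorems of Loday-Quillen-Tsygan and Goodwillie (\cite{LQ,Goodwillie}; see \cite[Sections 10.2 and 10.4]{Loday}). Let $A$ be an algebra, $N$ a bimodule, and $\Lambda$ the free graded commutative algebra on the shifted cyclic homology $\HC_{*-1}(A)$. Then, for $r\ge j+2$,
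\begin{equation}\label{eq:LQT}
\Ha_j(\gl_r(A),k)\cong\Lambda_j,\qquad
\Ha_j(\gl_r(A),\mathrm M_r(N))\cong\bigoplus_{p+q=j}\HH_p(A,N)\otimes\Lambda_q.
\end{equation}
These results are usually stated for $r=\infty$. They hold in the stated range because the homology is computed by the $\gl_r(k)$-coinvariants of the chain complexes. By invariant theory, the coinvariants are independent of $r$ in degrees $\le r-1$.

\begin{pro}\label{pro:large}
Let $A$ be a large algebra. Then,
\begin{itemize}
\item[\rm(1)] $A_\Lie$ is acyclic;
\item[\rm(2)] there is a resolution $K\to A$ by free bimodules such that $C^*(A_\Lie,N)=\Hom_{A\otimes A^{\rm op}}(K,N)$ for every complex of bimodules $N$. In particular, $\Ha^*(A_\Lie,N)=\HH^*(A,N)$.
\end{itemize}
\end{pro}
\pf Since $P\cong P^r$, we have $A\cong\mathrm M_r(A)$ for all $r\ge1$. The functor $\Phi(X)=X^{(\N)}$ acts on the category of finite sums of copies of $P$, and $\mathrm{id}\oplus\Phi\cong\Phi$. Hochschild homology is Morita invariant and additive for direct sums of functors. Hence $\mathrm{id}+\Phi_*=\Phi_*$ on $\HH_*(A,A)$. By this Eilenberg swindle, $\HH_*(A,A)=0$. So $\HC_*(A)=0$ and $\Lambda=k$. As $A_\Lie\cong\gl_r(A)$ for all $r$, assertion (1) follows from (\ref{eq:LQT}).

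Let $K=A\otimes\wedge^*A\otimes A$ be the chain complex of $A_\Lie$ with coefficients in $A\otimes A$, for the inner bimodule structure. For the outer structure, it is a complex of free bimodules, and the formula in (2) holds. Its homology in degree zero is $A\otimes_AA=A$. Under $A\cong\mathrm M_r(A)$, the free bimodule $A\otimes A$ becomes $\mathrm M_r(N')$ with $N'$ a free bimodule. So the higher homology of $K$ vanishes by (\ref{eq:LQT}).\qed

\subsection{Acyclic extensions of dg Lie algebras}

The next result is a version of the Kan-Thurston theorem in which $\h$ may have cohomology in all integer degrees. The use of acyclic algebras as cones follows \cite{KT,BDH}.

\begin{thm}\label{thm:KT}
For every dg Lie algebra $\h$, there are homomorphisms $\z\leftarrow\tilde\z\to\h$ such that $\z$ is non-negative, $\tilde\z\to\z$ is a quasi-isomorphism, and $\tilde\z\to\h$ is surjective with connective acyclic kernel.
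\end{thm}
\pf We work in the $\infty$-category of dg Lie algebras. An {\it approximation} of $\h$ is a non-negative dg Lie algebra $\z$ with a morphism $\z\to\h$ in this $\infty$-category. An {\it enlargement} is a strict homomorphism $\z\to\z'$ of approximations, compatible with the morphisms to $\h$. It suffices to find an approximation whose homotopy fibre is connective and acyclic. Indeed, one then represents the morphism on a cofibrant replacement of $\z$, and factors the resulting map to $\z\times\h$ as a quasi-isomorphism followed by a surjection.

For $N\ge0$, consider the statement
\begin{itemize}
\item[$(P_N)$] every dg Lie algebra has an approximation whose fibre $\g$ is connective and satisfies $\Ha_j(\g,k)=0$ for $1\le j\le N$.
\end{itemize}
We use two kinds of enlargement.

\medskip
(a) {\it Every approximation has an enlargement with connective fibre.}

A cohomology class of degree $i\ge1$ of the fibre is given by a cocycle in $\z^i$ together with a nullhomotopy of its image in $\h$. For each such class, adjoin to $\z$ a free generator of degree $i-1\ge0$ which bounds the cocycle. Extend the morphism to $\h$ by the nullhomotopy. All these classes vanish in the new fibre. Repeat this countably many times and take the union. Starting from $\z=0$, this also proves $(P_0)$.

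\medskip
(b) {\it Assume $(P_N)$. Every approximation with connective fibre $\g$ has an enlargement, with fibre $\g'$, such that $\Ha_j(\g,k)\to\Ha_j(\g',k)$ is zero for $1\le j\le N+1$.}

Apply $(P_N)$ to $\g$. We get an approximation $\fa\to\g$ with connective fibre $\mathfrak f$. The algebra $\fa$ is both connective and non-negative, so we may replace it by the ordinary Lie algebra $\Ha^0(\fa)$.

Represent $\fa\to\g$ by a surjection with kernel $\mathfrak f$. The kernel of the induced map of Chevalley-Eilenberg chains has the Hochschild-Serre filtration. Its quotients are $S^p(\g[1])\otimes\ker(C_*(\mathfrak f)\to k)$, and these have homology only in homological degrees $\ge N+1$. Therefore
\begin{equation}\label{eq:onto}
\Ha_j(\fa,k)\longrightarrow\Ha_j(\g,k)\ \mbox{ is surjective for }j\le N+1.
\end{equation}

The composite $\fa\to\g\to\z$ factors through $\tau^{\le0}\z$, which is an ordinary Lie algebra. So it is represented by a strict homomorphism. By Proposition \ref{pro:large}, we can embed $\fa$ in an acyclic ordinary Lie algebra $\fc$. Put
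$$\z'=(\z\times\fc)*_\fa\fc,$$
where $\fa$ is embedded diagonally in $\z\times\fc$. This algebra is non-negative, and it is a homotopy pushout by Lemma \ref{lem:amalgam}. Define $\z'\to\h$ by the given morphism on $\z$, by zero on both copies of $\fc$, and by the nullhomotopy of $\fa\to\z\to\h$ which the lift $\fa\to\g$ provides. Passing to fibres, we obtain a homotopy commutative square
$$\begin{array}{ccc}\fa&\longrightarrow&\fc\\ \downarrow&&\downarrow\\ \g\times\fc&\longrightarrow&\g'.\end{array}$$
The map $\g\to\g'$ factors through the bottom arrow. By (\ref{eq:onto}) and (C2), the left arrow is surjective on $\Ha_j(-,k)$ for $j\le N+1$. Since $\fc$ is acyclic, the bottom arrow vanishes on $\Ha_j(-,k)$ for $1\le j\le N+1$. This proves (b).

\medskip
Sequential colimits commute with fibres, with cohomology and with $C_*$. So, alternating (a) and (b) countably many times, we see that $(P_N)$ implies $(P_{N+1})$. Thus all $(P_N)$ hold. Finally, alternate (a) and (b) once more, with $N$ tending to infinity. The colimit is an approximation with connective acyclic fibre.\qed

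\section{Rigid algebras and their modules}\label{sec:rigid}

\subsection{Linear categories and posets}

We say that an exact functor between abelian categories {\bf preserves Ext} if it induces isomorphisms on all the groups $\Ext^i$, $i\ge0$. For a small category $\cC$, let $\Fun(\cC)$ be the category of all functors from $\cC$ to $k$-vector spaces. Write $h_a=\cC(a,-)$. The linearized functors $k[h_a]$ are projective generators of $\Fun(\cC)$.

If $\cC$ is $k$-linear, we have the full subcategories $\Lin(\cC)\subset\Add(\cC)\subset\Fun(\cC)$ of $k$-linear and of additive functors. Both inclusions are exact. The following lemma is the familiar agreement of Mac Lane and Hochschild cohomology over $\Q$; compare \cite{JP}. It is the only place in the construction where the field matters.

\begin{lem}\label{lem:additive}
Let $\cC$ be a small $k$-linear category with finite direct sums. If $k$ is algebraic, then $\Lin(\cC)\to\Fun(\cC)$ preserves Ext.
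\end{lem}
\pf The left adjoint of $\Lin(\cC)\to\Add(\cC)$ is the tensor product with $k$ over $k\otimes_\Q k$. This ring is a filtered union of finite products of fields, so all its modules are flat. Hence the inclusion preserves injectives, and therefore Ext.

The functors $k\otimes_\Q h_a$ are projective generators of $\Add(\cC)$. It remains to show that $\Ext^i_{\Fun(\cC)}(k\otimes_\Q h_a,G)=0$ for $i>0$ and additive $G$. Choose $r>i$. Let $E_\bullet$ be the reduced free simplicial abelian group on the sphere $\Delta^r/\partial\Delta^r$. Let $L$ be the complex of functors whose value at $c$ is the complex of reduced $k$-chains of the simplicial set $E_\bullet\otimes h_a(c)$.

Each $E_q\otimes h_a$ is representable by a finite sum of copies of $a$. So $L$ consists of projectives, and $\Hom(L_q,G)=\Hom(E_q,G(a))$. Thus $\Hom(L,G)$ has cohomology only in degree $r$. On the other hand, $E_\bullet\otimes h_a(c)$ is an Eilenberg-Mac Lane space $K(h_a(c),r)$. So the only homology of $L$ in degrees $<2r$ is $k\otimes_\Q h_a$, in degree $r$. It follows that $\Ext^i_{\Fun(\cC)}(k\otimes_\Q h_a,G)=\Ha^{r+i}(\Hom(L,G))=0$.\qed

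For a poset $\cP$, the groups $\Ext^*_{\Fun(\cP)}(G,G')$ are computed by the standard complex
\begin{equation}\label{eq:standard}
q\longmapsto\prod_{p_0\le\cdots\le p_q}\Hom_k\big(G(p_0),G'(p_q)\big).
\end{equation}
The next lemma is a form of the invariance of Ext under subdivision (\cite{GS2}).

\begin{lem}\label{lem:poset}
Let $\cC$ be a small category with a zero object. There are a poset $\cP$ with contractible nerve and a functor $\pi:\cP\to\cC$ such that $\pi^*:\Fun(\cC)\to\Fun(\cP)$ preserves Ext.
\end{lem}
\pf The elements of $\cP$ are the pairs $p=(S,x)$, where $S\subset\N$ is finite and nonempty, and $x$ is a functor from the ordered set $S$ to $\cC$. Put $(S,x)\le(S',x')$ if $S\subset S'$ and $x'|_S=x$. Define $\pi(S,x)=x(\max S)$, and send such a relation to the arrow $x'(\max S\le\max S')$.

The functor $\pi^*$ is exact and commutes with sums and products. By taking resolutions, it suffices to consider the projective generators $G=k[h_a]$ and the injective cogenerators $G'=k^{\cC(-,b)}$. For $\pi^*G$ and $\pi^*G'$, the complex (\ref{eq:standard}) is the cochain complex of the nerve of the following poset. Its elements are the triples $(p,\ u:a\to\pi p,\ v:\pi p\to b)$. We have $(p,u,v)\le(p',u',v')$ if $p\le p'$ and the induced arrow $w$ satisfies $u'=wu$ and $v=v'w$. This poset is the disjoint union of the nonempty posets $\cP_f=\{vu=f\}$, for $f\in\cC(a,b)$.

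We claim that each $\cP_f$ is contractible. Given a finite subposet, choose $N$ greater than all the integers that occur in it. For $p=(S,x)$, let $p^+$ extend $x$ to $S\cup\{N\}$ by the object $b$ and the arrow $v$. Then $(p,u,v)\mapsto(p^+,f,\mathrm{id})$ preserves the order, and
$$(p,u,v)\le(p^+,f,\mathrm{id})\ge\big((\{N\},b),f,\mathrm{id}\big).$$
So the inclusion of every finite subposet is nullhomotopic, which proves the claim.

Therefore $\Ext^*(\pi^*G,\pi^*G')$ is $k^{\cC(a,b)}=\Hom(G,G')$, in degree zero. For $a=b=0$, the claim says that $\cP$ is contractible.\qed

We now pass from posets to large algebras. The proof combines the computation of \cite{GS1} with a standard bimodule argument; compare \cite{LV}.

\begin{lem}\label{lem:rigid}
Let $\cP$ be a poset with contractible nerve. There are a large algebra $A$ with $\HH^*(A,A)=k$ and an exact $k$-linear functor from $\Fun(\cP)$ to left $A$-modules which preserves Ext.
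\end{lem}
\pf Put $P_p=k[h_p]$, $P=\bigoplus_pP_p^{(\N)}$, $E=\End(P)$ and $A=E^{\rm op}$. Then $A$ is large. As $P$ is a generator, the Gabriel-Popescu theorem (\cite{GP}) says that $\Hom(P,-)$ is fully faithful and has an exact left adjoint. As $P$ is projective, $\Hom(P,-)$ is exact. So it preserves injective resolutions, and hence Ext.

Let $e_p\in E$ be the projection onto one summand $P_p$. Then $P(p)=\Hom(P_p,P)=Ee_p$ is a projective left $E$-module. Consider the first quadrant double complex
$$D^{q,s}=\prod_{p_0\le\cdots\le p_q}\Hom_k\big(E^{\otimes s}\otimes P(p_0),P(p_q)\big),$$
with the differential of (\ref{eq:standard}) in $q$ and the bar differential in $s$. Since $P$ is projective in $\Fun(\cP)$, taking cohomology in $q$ leaves the Hochschild complex $\Hom_k(E^{\otimes s},E)$. Taking cohomology in $s$ leaves the spaces $\Hom_E(Ee_{p_0},Ee_{p_q})=\Hom(P_{p_q},P_{p_0})=k$, that is, the cochain complex of the nerve of $\cP$. Hence $\HH^*(A,A)\cong\HH^*(E,E)=k$.\qed

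\subsection{Modules with prescribed derived endomorphisms}

\begin{thm}\label{thm:module}
Let $B$ be a dg algebra concentrated in degrees $\ge0$. There are a large algebra $A$ and a left dg $B\otimes A$-module $M$, concentrated in degrees $\ge0$, with the following properties. Here $\ft=A_\Lie$.
\begin{itemize}
\item[\rm(1)] $\Ha^*(\ft,\ft)=k\cdot1_A$, and $\Ha^i(M)=0$ for $i\ne0$.
\item[\rm(2)] The cone of the action map $\beta:B\to C^*(\ft,\End_k(M))$ has no cohomology in degrees $\le0$. If $k$ is algebraic, then $\beta$ is a quasi-isomorphism.
\item[\rm(3)] Let $u_1,\dots,u_s\in B^0$ be commuting cocycles which make $B$ a free left module over the polynomial ring in $s$ variables. Then the Koszul cohomology of $u_1,\dots,u_s$ on $\Ha^0(M)$ vanishes in degrees $<s$.
\end{itemize}
\end{thm}
\pf Let $\cA$ be the abelian category of $\mathbb Z$-graded right dg $B$-modules and closed maps of degree zero. The functor $N\mapsto N^i$ is represented by a contractible module $D_i$, which is free of rank two as a graded module. The $D_i$ are finitely generated projective generators. So $\cA\simeq\Lin(\cC)$, where $\cC$ is opposite to the category of their finite sums. Lemmas \ref{lem:additive}--\ref{lem:rigid} give a large algebra $A$ with $\HH^*(A,A)=k$ and an exact, fully faithful $k$-linear functor $F$ from $\cA$ to left $A$-modules. If $k$ is algebraic, $F$ preserves Ext.

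For $N\in\cA$, let $\Hom_B^j(N,B)$ be the space of all $B$-linear maps of degree $j$, closed or not. As a functor of $N$, it is represented by an object $I^j\in\cA$, namely the cone of the identity of $B[j]$. Since $B$ lies in degrees $\ge0$, the complex $\bigoplus_{j\ge0}\Hom^j_B(N,B)$ is a left dg $B$-module, naturally in $N$. By the Yoneda lemma, we get a complex $I=(I^0\to I^1\to\cdots)$ in $\cA$ and a homomorphism of dg algebras $B\to\End^*_\cA(I)$.

The kernel of $I^0\to I^1$ is $B$. The complex $I$ is exact in positive degrees, because the full complex $\Hom_B^*(D_i,B)$ is exact for every $i$. So $I$ is a resolution of $B$. Put $M=F(I)$. Then $M$ is a resolution of $F(B)$, and (1) follows from Proposition \ref{pro:large}.

A projective resolution of $B$ in $\cA$ splits as a sequence of graded modules. Hence $\Ext^i_\cA(B,I^j)=0$ for $i>0$. So $\Ext^*_\cA(B,B)$ is computed by the complex $\Hom_\cA(B,I)=B$. Compose $\beta$ with the quasi-isomorphism given by restriction along $F(B)\to M$. The result is the map
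$$B=\Hom_\cA(B,I)\stackrel{F}{\longrightarrow}\Hom_A(F(B),M)\longrightarrow C^*\big(\ft,\Hom_k(F(B),M)\big).$$
By Proposition \ref{pro:large}, it induces on cohomology the map
$$F:\Ext^*_\cA(B,B)\longrightarrow\Ext^*_A(F(B),F(B)).$$
This is bijective if $k$ is algebraic. For any $k$, it is bijective in degree $0$ and injective in degree $1$, because $F$ is exact and fully faithful. This proves (2).

In (3), left multiplication by $u_i$ is an endomorphism of the object $B\in\cA$, and $u_i$ acts on $\Ha^0(M)=F(B)$ by its image under $F$. The Koszul cochain complex of these endomorphisms of $B$ is exact in degrees $<s$. Now apply the exact functor $F$.\qed

\section{Realization of dg Lie algebras via crossed modules}\label{sec:main}

\subsection{Removing cohomology by a semidirect product}

Let $\g\to\z$ be a homomorphism of dg Lie algebras, with $\g$ connective and acyclic and $\z$ non-negative. Apply Theorem \ref{thm:module} to $B=U\z$, and regard $M$ as an abelian dg Lie algebra. Define
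\begin{equation}\label{eq:plus}
\z^+=(\z\times\ft)\ltimes M,\qquad\g^+=(\g\times\ft)\ltimes M.
\end{equation}
Then $\z^+$ is non-negative and $\g^+$ is connective. Restriction to $\g\subset\g^+$ and the projection $\z^+\to\z$ give a map
$$\rho:\Ha^i(\g^+,\z^+)\longrightarrow\Ha^i(\g,\z).$$

\begin{pro}\label{pro:kill}
The algebra $\g^+$ is acyclic. The map $\rho$ vanishes for $i\le1$. If $k$ is algebraic, it vanishes for all $i$.
\end{pro}
\pf The complex $C_*(\g^+)$ is graded by the number of factors from $M$, and $1_A\in\ft$ acts by this number. By (C3), it has the homology of $C_*(\g\times\ft)$. So $\g^+$ is acyclic by (C2) and Proposition \ref{pro:large}.

Let $\omega\in C^i(\g^+,\z^+)$ be a cocycle. Let $\omega_0\in C^i(\g\times\ft,\z\oplus\ft)$ be its component with no argument in $M$ and with values in $\z\oplus\ft$. It is a cocycle. Let $\omega_1\in C^{i-1}(\g\times\ft,\End_k(M))$ be the component with exactly one argument in $M$ and with values in $M$. As $M$ is abelian, the component of $d\omega=0$ of this last type reads
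\begin{equation}\label{eq:cocycle}
\alpha_*\omega_0=\pm\,d\omega_1,
\end{equation}
where $\alpha:\z\oplus\ft\to\End_k(M)$ is the action. Now consider the commutative square of dg $\g$-modules
$$\begin{array}{ccc}
\z\oplus k&\stackrel{\iota}{\longrightarrow}&U\z\\[1mm]
{\scriptstyle\gamma}\big\downarrow&&\big\downarrow{\scriptstyle\beta}\\[1mm]
C^*(\ft,\z\oplus\ft)&\stackrel{\alpha_*}{\longrightarrow}&C^*(\ft,\End_k(M)).
\end{array}$$
Here $\iota(z,\lambda)=z+\lambda$ and $\gamma(z,\lambda)=(z,\lambda1_A)$, and $\g$ acts on $U\z$ by commutators.

The map $\gamma$ is a quasi-isomorphism, since $\ft$ is acyclic and $\Ha^*(\ft,\ft)=k\cdot1_A$. By (C1) and (C2), we can write $[\omega_0]=\gamma_*(\zeta,\lambda)$ with $\zeta\in\Ha^i(\g,\z)$ and $\lambda\in\Ha^i(\g,k)$. Restriction to $\g$ shows that $\zeta=\rho[\omega]$. By (\ref{eq:cocycle}), we have $\beta_*\iota_*(\zeta,\lambda)=0$.

The PBW symmetrization $S(\z)\to U\z$ is an isomorphism of dg $\z$-modules. So $\iota$ has a $\g$-equivariant left inverse, and $\iota_*$ is injective. By Theorem \ref{thm:module}(2) and (C1), $\beta_*$ is injective on $\Ha^i(\g,-)$ for $i\le1$, and for all $i$ if $k$ is algebraic. In these cases $\zeta=0$.\qed

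\subsection{Realization}

\begin{thm}\label{thm:main}
Let $1\le n\le\infty$.
\begin{itemize}
\item[\rm(1)] Let $k$ be algebraic. A dg Lie algebra $\h$ is quasi-isomorphic, as a dg Lie algebra, to $\Def(\g)$ for some Lie $n$-algebra $\g$ if and only if $\Ha^i(\h)=0$ for all $i<-n$.
\item[\rm(2)] Over any field of characteristic zero, every Lie $(n+1)$-algebra is quasi-isomorphic to $\DER(\g)$ for some Lie $n$-algebra $\g$.
\end{itemize}
In both cases, $\g$ can be chosen to be an acyclic dg Lie algebra.
\end{thm}

\pf The condition in (1) is necessary for degree reasons. In (2), we may replace the given algebra by a quasi-isomorphic dg Lie algebra. So let $\h$ be a dg Lie algebra with $\Ha^i(\h)=0$ for $i<-n$. The construction of $\g$ takes four steps.

\medskip
Step $1$: We iterate (\ref{eq:plus}). Choose $\z_0\leftarrow\tilde\z_0\to\h$ as in Theorem \ref{thm:KT}, and let $\g_0$ be the kernel of $\tilde\z_0\to\h$. Starting from $\g_0\to\z_0$, define
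$$\z_{m+1}=\z_m^+=(\z_m\times\ft_m)\ltimes M_m,\qquad\g_{m+1}=\g_m^+=(\g_m\times\ft_m)\ltimes M_m.$$
Here $\ft_m=(A_m)_\Lie$, and we write $1_m$ for the unit of $A_m$. Each $\g_m$ is connective and acyclic.

The union of the $\g_m$ has unwanted derivations, given by infinite sums of elements of the $\ft_j$. We therefore adjoin these sums. Put $\fT_m=\prod_{j\ge m}\ft_j$. It is acyclic, because a product of large algebras is large. Since $\fT_m=\ft_m\times\fT_{m+1}$, we have increasing unions
$$\z=\bigcup_m(\z_m\times\fT_m),\qquad\g=\bigcup_m\g'_m,\qquad\mbox{where }\g'_m=\g_m\times\fT_m.$$
All the $\g'_m$ are acyclic, and so is $\g$. There are compatible retractions $\z\to\z_m$, with kernels
\begin{equation}\label{eq:kernel}
\fk_m=\fT_m\oplus\bigoplus_{j\ge m}M_j.
\end{equation}
This is a direct sum of $\g'_m$-modules. We have $\z=\z_0\ltimes\fk_0$ and $\g=\g_0\ltimes\fk_0$.

\medskip
Step $2$: We show that
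\begin{equation}\label{eq:tail}
\Ha^*(\g'_m,\fk_m)=\prod_{j\ge m}k\cdot1_j,\quad\mbox{concentrated in degree }0.
\end{equation}
For $j\ge m$, the algebra $\g'_m$ is the product of $\ft_j$ and an acyclic algebra which acts trivially on $\ft_j$. Hence $\Ha^*(\g'_m,\ft_j)=\Ha^*(\ft_j,\ft_j)=k\cdot1_j$. Cohomology commutes with products of modules. So the summand $\fT_m$ of (\ref{eq:kernel}) contributes the right hand side of (\ref{eq:tail}).

Put $N_j=\Ha^0(M_j)\subset M_j$. By (C1) and (C2), it remains to prove that $\Ha^*(\fT_m,\bigoplus_{j\ge m}N_j)=0$. Fix $s\ge1$ and write
$$\bigoplus_{j\ge m}N_j=N_m\oplus\cdots\oplus N_{m+s-1}\oplus N',\qquad N'=\bigoplus_{j\ge m+s}N_j.$$
The central element $1_j$ of $\fT_m$ acts on $N_j$ as the identity. So the first $s$ summands have no cohomology, by (C3).

Let $\mathfrak e\subset\fT_m$ be the central ideal spanned by $1_m,\dots,1_{m+s-1}$. For $j\ge m+s$, it is an $s$-dimensional abelian subalgebra of $\z_j$, consisting of cocycles of degree zero. It acts on $N_j$ through $U\z_j$, which is a free left $U\mathfrak e$-module by PBW. Theorem \ref{thm:module}(3) gives $\Ha^q(\mathfrak e,N_j)=0$ for $q<s$. As $\mathfrak e$ is finite-dimensional, its cohomology commutes with direct sums, so $\Ha^q(\mathfrak e,N')=0$ for $q<s$. The Hochschild-Serre spectral sequence now gives $\Ha^q(\fT_m,N')=0$ for $q<s$. Since $s$ is arbitrary, (\ref{eq:tail}) follows.

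\medskip
Step $3$: We show that $\Ha^i(\g,\z)=0$ for $i\le1$, and for all $i$ if $k$ is algebraic. As $m$ varies, we have a short exact sequence of inverse systems of complexes
$$0\longrightarrow C^*(\g'_m,\fk_m)\longrightarrow C^*(\g'_m,\z)\longrightarrow C^*(\g'_m,\z_m)\longrightarrow0.$$
It gives a distinguished triangle of derived inverse limits. The middle system has surjective transition maps, so its derived limit is $C^*(\g,\z)$.

By Step 2, the cohomology of the left system is $\prod_{j\ge m}k$, with the inclusions as transition maps. Both $\varprojlim$ and $\varprojlim^1$ of this system vanish, because $\prod_{j\ge0}k\to\varprojlim_m\prod_{j<m}k$ is bijective. So the left derived limit is zero.

The algebra $\fT_m$ is acyclic and acts trivially on $\z_m$. So the cohomology of the right system is $\Ha^*(\g_m,\z_m)$, and its transition maps are the maps $\rho$ of Proposition \ref{pro:kill}. They vanish in degrees $\le1$, and in all degrees if $k$ is algebraic. The $i$-th cohomology of a derived limit is an extension of $\varprojlim\Ha^i$ by $\varprojlim^1\Ha^{i-1}$. This proves the assertion.

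\medskip
Step $4$: We compare $\h$ with $\Def(\g)$. Put $\tilde\z=\tilde\z_0\ltimes\fk_0$. It maps onto $\h$ with kernel $\g$, and $\tilde\z\to\z$ is a quasi-isomorphism. By Step 3 and Proposition \ref{pro:criterion}, the second homomorphism in
$$\h\stackrel{\simeq}{\longleftarrow}\tilde\z\ltimes\g[1]\longrightarrow\Def(\g)$$
is a quasi-isomorphism if $k$ is algebraic. For any $k$, it is bijective on cohomology in degrees $\le0$, so that $\tau^{\le0}\h\simeq\DER(\g)$.

Finally, $\g$ is connective, and $\Ha^i(\g)\cong\Ha^{i-1}(\h)$ for $i<0$ because $\z$ is non-negative. So the cohomology of $\g$ lies in the degrees $-n<i\le0$. Replace $\g$ by a quasi-isomorphic dg Lie algebra concentrated in these degrees, and use Lemma \ref{lem:invariance}.\qed

The first assertion characterizes algebraic fields. The reason is that a derivation of the field produces a deformation of every algebra over it.

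\begin{pro}\label{pro:field}
Let $\lambda\in k$ be transcendental over $\Q$. Let $\h$ be the Lie algebra in degree $0$ with basis $t,x,y$ and brackets $[t,x]=x$, $[t,y]=\lambda y$, $[x,y]=0$. Then $\h$ is not quasi-isomorphic to $\Def(\g)$ for any $L_\infty$-algebra $\g$.
\end{pro}
\pf Suppose that $\Def(\g)\simeq\h$. Choose a derivation $\partial$ of $k$ with $\partial\lambda=1$, and a homogeneous basis of $\g$. Applying $\partial$ to the matrix coefficients of coderivations gives an operator $\nabla$ on $\Def(\g)$. It is a derivation of the bracket, and $\nabla(c\eta)=(\partial c)\eta+c\nabla\eta$ for $c\in k$.

From $[Q,Q]=0$ we get $[Q,\nabla Q]=0$. As $\Ha^1(\Def(\g))=0$, we have $\nabla Q=[Q,\xi]$ for some $\xi$ of degree zero. Then $D=\nabla+[\xi,\cdot]$ annihilates $Q$. So $D$ acts on $\Ha^0(\Def(\g))=\h$ and satisfies the same two Leibniz rules as $\nabla$.

In particular, $D$ preserves $V=[\h,\h]=\langle x,y\rangle$. In the basis $x,y$, write $D|_V=\partial+C$ for a matrix $C$, and put $T=\ad_t|_V=\mathrm{diag}(1,\lambda)$. If $Dt\in ct+V$, then $\partial T+[C,T]=cT$. The diagonal entries give $0=c$ and $1=c\lambda$, a contradiction.\qed

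\subsection{Consequences}

By Example \ref{ex:DER}, the cases $n=2$ and $n=1$ of Theorem \ref{thm:main}(2) have the following meaning. For the second one, we use the classification of Lie $2$-algebras by triples $(\h,V,[\theta])$ (\cite{BC}).

\begin{cor}\label{cor:crossed}
Let $k$ be any field of characteristic zero.
\beg
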